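\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{alg}{Algorithm}

\DeclareMathOperator{\ex}{ex}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{Counterexamples to Erd\H{o}s's enumeration conjecture\\ with large Tur\'an exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Erd\H{o}s, Frankl and R\"odl states that there are $2^{(1+o(1))\ex(n,H)}$ $H$-free graphs on $n$ vertices if $H$ is not bipartite. A conjecture attributed to Erd\H{o}s extends this to every $H$ containing a cycle. Morris and Saxton disproved the conjecture for $C_6$, but raised the possibility that it holds whenever $\ex(n,H)=\Omega(n^{3/2})$, and Yang recently proved it for $C_4$. In this paper we rule out that possibility. The conjecture fails for the graph formed by $m\ge3$ four-cycles on a common edge and, for every $s\ge2$, for some graph with Tur\'an number $\Theta(n^{2-1/s})$. For the first family we also show that the exponent in the conjecture is too small by a factor tending to $1.622\ldots$ as $m\to\infty$.
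\end{abstract}

\section{Introduction}

\subsection{Counting $H$-free graphs}
Write $\ex(n,H)$ for the largest number of edges in an $H$-free graph on $n$ vertices, and $F(n,H)$ for the number of $H$-free graphs with vertex set $[n]$. Taking subgraphs of an extremal graph shows that $F(n,H)\ge 2^{\ex(n,H)}$. Erd\H{o}s, Frankl and R\"odl \cite{EFR} proved that
\begin{equation}\label{eq:erdos}
F(n,H)=2^{(1+o(1))\ex(n,H)}
\end{equation}
for every non-bipartite $H$. They considered it likely that \eqref{eq:erdos} holds in the bipartite case too. For graphs containing a cycle, this conjecture is often attributed to Erd\H{o}s (see \cite{MS}).

Most work on bipartite graphs has been directed at the order of magnitude of $\log F(n,H)$. Kleitman and Winston \cite{KW} showed that $F(n,C_4)\le 2^{1.082n^{3/2}}$ for large $n$. Bounds of the same kind were obtained for complete bipartite graphs by Balogh and Samotij \cite{BS}, for even cycles by Morris and Saxton \cite{MS}, for theta graphs by Corsten and Tran \cite{CT}, and for a wide class of graphs by Ferber, McKinley and Samotij \cite{FMS}.

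Morris and Saxton \cite{MS} also showed that \eqref{eq:erdos} is false for $C_6$. Their construction blows up a $C_6$-free graph and replaces its edges by matchings. It beats the trivial lower bound when the Tur\'an number grows slowly, and it narrowly fails to do so at the exponent $3/2$. They called it `not inconceivable' that the following question has a positive answer.

\begin{question}[Morris--Saxton {\cite[Section 1.2]{MS}}]\label{q:MS}
Does \eqref{eq:erdos} hold for every graph $H$ with $\ex(n,H)=\Omega(n^{3/2})$?
\end{question}

Recent results have pointed towards such an answer. Yang \cite{Y1} proved \eqref{eq:erdos} for $C_4$, and then extended the upper bound to all complete bipartite graphs \cite{Y2}. This gives \eqref{eq:erdos} for each $K_{s,t}$ whose Tur\'an number asymptotically meets that bound.

In this paper we answer Question~\ref{q:MS} in the negative. The \emph{book} $B_m$ consists of an edge, called the \emph{spine}, and $m$ internally disjoint paths of length three between its ends, called the \emph{pages}. Thus $B_1=C_4$, and $B_3$ has eight vertices and ten edges. All logarithms below are binary.

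\begin{thm}\label{thm:book}
For every $m\ge3$ we have $\ex(n,B_m)=\Theta(n^{3/2})$, and there is some $c>0$ such that
\[
F(n,B_m)\ge 2^{(1+c)\ex(n,B_m)}
\]
for all sufficiently large $n$. For $m=3$ one can take $c=0.09$.
\end{thm}

For books with many pages we find the correct constant. Let $h$ be the binary entropy function, and set
\[
\gamma_s=\max_{0<p\le1}\frac{h(p)}{p^{1/s}}\qquad\text{and}\qquad \gamma=\gamma_2=1.622\ldots.
\]
The maximum is attained at some $p\le1/2$, and $\gamma_s\ge2^{1/s}>1$. The constant in the theorem of Kleitman and Winston is $2\gamma/3$.

\begin{thm}\label{thm:sharp}
For every $\e>0$ there is some $m_0$ such that, for each $m\ge m_0$ and all sufficiently large $n$,
\[
2^{(\gamma-\e)\ex(n,B_m)}\le F(n,B_m)\le 2^{(\gamma+\e)\ex(n,B_m)}.
\]
\end{thm}

One might try to repair Question~\ref{q:MS} by raising the exponent $3/2$. Our next result shows that no exponent below $2$ will do. In this sense the theorem of Erd\H{o}s, Frankl and R\"odl is best possible.

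\begin{thm}\label{thm:dense}
For every $s\ge2$ and $\e>0$ there is a connected bipartite graph $H$ such that $\ex(n,H)=\Theta(n^{2-1/s})$ and
\[
F(n,H)\ge 2^{(\gamma_s-\e)\ex(n,H)}
\]
for infinitely many $n$.
\end{thm}

\subsection{Upper bounds from saturated sets}
Our large families of $H$-free graphs come from a variant of the construction in \cite{MS}, in which matchings are replaced by bipartite graphs of bounded degree. Such a family refutes \eqref{eq:erdos} only if we also have a very accurate upper bound on $\ex(n,H)$. The following two theorems supply the upper bounds for books. Throughout the paper we write
\[
\kappa=\kappa(m)=\frac{m+1}{2}.
\]

\begin{thm}\label{thm:ex}
For every $m\ge1$ we have $\ex(n,B_m)\le\big(\tfrac12\sqrt\kappa+o(1)\big)n^{3/2}$, with equality if $m$ is odd.
\end{thm}

\begin{thm}\label{thm:count}
For every $m\ge1$ we have $\log F(n,B_m)\le\big(\tfrac{\gamma}{2}\sqrt\kappa+o(1)\big)n^{3/2}$.
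\end{thm}

The proofs bear some resemblance to an argument used by Morris and Saxton \cite{MS} and by Corsten and Tran \cite{CT} to establish balanced supersaturation. There, copies of $H$ are built greedily, sets of too high degree are declared \emph{saturated}, and a bound on their links allows the construction to avoid them. Here we add pages greedily to a single spine, and call a pair saturated if it has many common neighbours. In a $B_m$-free graph the link of an edge turns out to have at most $m-1$ elements, and the graph is almost $C_4$-free away from the saturated pairs. Weighting each edge by the size of its links then gives the right constants.

The containers for Theorem~\ref{thm:count} are produced by the algorithm of Kleitman and Winston \cite{KW}. We run it after revealing a sparse random part of the graph, an idea of Balogh and Wagner \cite{BW}, and in a version that tolerates a few edges at each vertex, as in \cite{GNPV}.

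We prove Theorems~\ref{thm:book}, \ref{thm:sharp}, \ref{thm:ex} and~\ref{thm:count} in Section~\ref{sec:books}, and Theorem~\ref{thm:dense} in Section~\ref{sec:dense}. Constants hidden in asymptotic notation may depend on the forbidden graph and on $\e$.

\section{Books}\label{sec:books}

\begin{defi}
A \emph{partial $\sigma$-blow-up} of a graph $G_0$ is obtained by replacing each vertex with an independent set of size $\sigma$, called a \emph{fibre}, and each edge with an arbitrary bipartite graph between the two corresponding fibres. It is \emph{$r$-bounded} if all these bipartite graphs have maximum degree at most $r$.
\end{defi}

Let $\mu(\sigma,r)$ be the number of $\sigma\times\sigma$ zero-one matrices with all row and column sums at most $r$. Then $G_0$ has exactly $\mu(\sigma,r)^{e(G_0)}$ partial $\sigma$-blow-ups that are $r$-bounded. The following routine estimate is proved in Appendix~\ref{sec:app}.

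\begin{lemma}\label{lem:matrices}
Let $s\ge2$ and $\e>0$. For every sufficiently large $r$ there is some $\sigma$ with
\[
\log\mu(\sigma,r)\ge(\gamma_s-\e)\,r^{1/s}\sigma^{2-1/s}.
\]
\end{lemma}

Our lower bounds for books all come from the next proposition.

\begin{prop}\label{prop:lower}
Let $r_1+r_2\le m+1$, and let $\cM$ be a non-empty set of $\sigma\times\sigma$ zero-one matrices with row sums at most $r_1$ and column sums at most $r_2$. Then
\[
\log F(n,B_m)\ge\Big(\frac{\log|\cM|}{2\sigma^{3/2}}+o(1)\Big)n^{3/2}.
\]
Moreover, $\ex(n,B_m)\ge\big(\tfrac12\sqrt{\lfloor\kappa\rfloor}+o(1)\big)n^{3/2}$.
\end{prop}

\begin{proof}
By \cite{Brown,ERS} there is a $C_4$-free graph $G_0$ with $\lfloor n/\sigma\rfloor$ vertices and $(\frac12+o(1))(n/\sigma)^{3/2}$ edges. Orient its edges arbitrarily, and form a partial $\sigma$-blow-up $G$ by choosing a member of $\cM$ for each edge. There are $|\cM|^{e(G_0)}$ such graphs.

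Let $xy$ be an edge of $G$ and let $xuvy$ be a path. The two together project to a closed walk of length four in $G_0$, which is not a cycle. Hence $u$ lies in the fibre of $y$, or $v$ lies in the fibre of $x$. Now count the neighbours of $x$ in the fibre of $y$ together with the neighbours of $y$ in the fibre of $x$. Apart from $x$ and $y$ themselves, there are at most $r_1+r_2-2\le m-1$ of them. Every page on $xy$ uses one, so $G$ is $B_m$-free.

For the last statement take $\sigma=r_1=r_2=\lfloor\kappa\rfloor$ and use the all-ones matrix on every edge.
\end{proof}

We first show how Theorems~\ref{thm:book} and~\ref{thm:sharp} follow from the two upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:book}]
Theorem~\ref{thm:ex} and Proposition~\ref{prop:lower} give the order of $\ex(n,B_m)$. They also reduce the rest of the theorem to finding an admissible set $\cM$ with
\begin{equation}\label{eq:need}
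\log|\cM|>\sigma^{3/2}\sqrt\kappa .
\end{equation}

Suppose that $m$ is odd. Put $\sigma=\kappa+1$, and let $\cM$ consist of the matrices with no all-ones row and no all-ones column, so that we may take $r_1=r_2=\kappa$. If $m=3$, inclusion--exclusion over the columns gives
\[
|\cM|=7^3-3\cdot3^3+3\cdot1^3=265,
\]
and $\log265>8.04>1.09\sqrt{54}=1.09\,\sigma^{3/2}\sqrt\kappa$. If $m\ge5$, then $\sigma\ge4$ and $|\cM|\ge(1-2\sigma2^{-\sigma})2^{\sigma^2}\ge2^{\sigma^2-1}$. In this case \eqref{eq:need} holds because $(\sigma-1)(\sigma+1)^2>\sigma^3$.

Suppose that $m$ is even. Put $\sigma=m/2+1\ge3$, so that $\kappa=\sigma-1/2$. Let $\cM$ consist of the matrices with no all-ones row, so that we may take $r_1=\sigma-1$ and $r_2=\sigma$. Then
\[
\log|\cM|=\sigma\log(2^\sigma-1)\ge\sigma\big(\sigma+\log\tfrac78\big)>\sigma\big(\sigma-\tfrac14\big)>\sigma\sqrt{\sigma(\sigma-1/2)},
\]
which is \eqref{eq:need}.
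\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $r=\lfloor\kappa\rfloor$. For large $m$, Lemma~\ref{lem:matrices} and Proposition~\ref{prop:lower} give $\log F(n,B_m)\ge(\gamma-\e/2+o(1))\sqrt r\,n^{3/2}/2$. Theorem~\ref{thm:count} gives $\log F(n,B_m)\le(\gamma+o(1))\sqrt\kappa\,n^{3/2}/2$. The Tur\'an number lies between $(\sqrt r/2+o(1))n^{3/2}$ and $(\sqrt\kappa/2+o(1))n^{3/2}$, and $r/\kappa\to1$ as $m\to\infty$.
\end{proof}

It remains to prove Theorems~\ref{thm:ex} and~\ref{thm:count}, which we do in the rest of this section.

\subsection{The setup}
Fix $m$, let $n$ be sufficiently large, and put $\theta=\lceil\log^2n\rceil$. We identify graphs on $[n]$ with their edge sets. Given two graphs $G$ and $Q$ on $[n]$ and an edge $xy$ of $G$, define its \emph{link} and its \emph{weight} at $x$ by
\[
L_G(x,y)=\{y'\in N_G(x):yy'\in Q\}\qquad\text{and}\qquad w_G(x,y)=1+|L_G(x,y)|.
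\]
Neither is symmetric in $x$ and $y$. We drop the subscript when $G$ is understood.

\begin{defi}
The graph $G$ is \emph{good} for $Q$ if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Every edge $xy$ of $G$ satisfies $w(x,y)+w(y,x)\le m+1$.
\item\label{G2} Every pair of distinct vertices that is not in $Q$ has fewer than $\theta$ common neighbours in $G$.
\item\label{G3} Every edge of $G$ lies in at most $4m\theta$ four-cycles of $G$ having no diagonal in $Q$.
\end{enumerate}
\end{defi}

Subgraphs of a graph that is good for $Q$ are again good for $Q$. Note that \ref{G1} implies $w(x,y)\le m$ and, by convexity,
\begin{equation}\label{eq:convex}
w(x,y)^{-1/2}+w(y,x)^{-1/2}\ge\frac{2}{\sqrt\kappa}.
\end{equation}

Call a pair of distinct vertices \emph{saturated} in $G$ if it has at least $\theta$ common neighbours.

\begin{lemma}\label{lem:saturated}
Let $G$ be a $B_m$-free graph on $[n]$, and let $Q$ be its set of saturated pairs. Then $|Q|\le m\,e(G)/\theta$, and $G\setminus Q$ is good for $Q$.
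\end{lemma}

\begin{proof}
We start by showing that every edge $xy$ of $G$ satisfies
\begin{equation}\label{eq:link}
|L_G(x,y)\cup L_G(y,x)|\le m-1.
\end{equation}
Suppose that $v_1,\dots,v_m$ are distinct elements of this union. None of them is $x$ or $y$. We add pages to the spine $xy$ one at a time. If $v_i\in L_G(x,y)$, then $v_i$ and $y$ have at least $\theta>2m+1$ common neighbours. One of these, say $u_i$, differs from $x,y,v_1,\dots,v_m,u_1,\dots,u_{i-1}$, and $xv_iu_iy$ is a new page. The case $v_i\in L_G(y,x)$ is symmetric. After $m$ steps we have a copy of $B_m$, which proves \eqref{eq:link}.

Each saturated pair gives at least $2\theta$ triples $(x,y,y')$ with $xy\in G$ and $y'\in L_G(x,y)$. By \eqref{eq:link} there are at most $2m\,e(G)$ such triples, so $|Q|\le m\,e(G)/\theta$.

Let $G_1=G\setminus Q$ and $xy\in G_1$. A vertex $v\in L_{G_1}(x,y)\cap L_{G_1}(y,x)$ would satisfy both $xv\in G_1$ and $xv\in Q$. The two links are therefore disjoint, and \ref{G1} follows from \eqref{eq:link}. Property \ref{G2} is immediate.

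For \ref{G3}, consider the paths $xuvy$ with $xv,uy\notin Q$, and take a maximal family of internally disjoint ones. It has at most $m-1$ members, and each of the paths under consideration contains one of their at most $2(m-1)$ internal vertices. Such a vertex can play the role of $u$ or of $v$. In either case \ref{G2} leaves fewer than $\theta$ choices for the other internal vertex. So there are at most $4m\theta$ such paths.
\end{proof}

\subsection{The Tur\'an number}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The lower bound for odd $m$ is part of Proposition~\ref{prop:lower}. By Lemma~\ref{lem:saturated}, every $B_m$-free graph becomes good after deleting at most an $m/\theta=o(1)$ proportion of its edges. It thus suffices to bound the number of edges of a graph $G$ that is good for some $Q$.

Write $f(x,y)=w(x,y)^{-1/2}\le1$. By \eqref{eq:convex} and the Cauchy--Schwarz inequality,
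\begin{equation}\label{eq:cherries}
\frac{4e(G)^2}{\kappa n}\le\sum_{y}\Big(\sum_{x\in N(y)}f(x,y)\Big)^2=\sum_{(x,z)}\ \sum_{y\in N(x)\cap N(z)}f(x,y)f(z,y).
\end{equation}
We split the ordered pairs $(x,z)$ into three kinds.

First, suppose that $x=z$ or $xz\in Q$. For a given edge $xy$ there are exactly $w(y,x)\le m$ such vertices $z\in N(y)$. These pairs therefore contribute at most $2m\,e(G)$ in total.

Second, suppose that $xz$ is a diagonal of a four-cycle with no diagonal in $Q$. By \ref{G3} there are at most $m\theta\,e(G)$ such cycles, and each gives four ordered pairs. Each pair contributes less than $\theta$ by \ref{G2}, so the total is at most $4m\theta^2e(G)$.

For every remaining pair, the set $C=N(x)\cap N(z)$ is a clique of $Q$. Hence $w(x,y),w(z,y)\ge|C|$ for all $y\in C$, and the pair contributes at most $1$.

The right-hand side of \eqref{eq:cherries} is thus at most $n^2+6m\theta^2e(G)$. Solving for $e(G)$ gives $e(G)\le\frac12\sqrt\kappa\,n^{3/2}+O(\theta^2n)$.
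\end{proof}

\subsection{Containers for good graphs}
Given $Q$, let $\cG(Q)$ be the family of graphs on $[n]$ that are good for $Q$ and in which every non-isolated vertex has degree at least $\sqrt n/\theta$. By the previous proof, these graphs have $O(n^{3/2})$ edges. For $G\in\cG(Q)$ and $y\in[n]$, set
\[
D_G(y)=\sum_{z\in N_G(y)}\frac1{w_G(z,y)}.
\]

\begin{prop}\label{prop:containers}
Let $0<\e\le1/3$. For every $Q$ there is a collection of $2^{o(n^{3/2})}$ pairs of graphs $(G_0,\Gamma)$, where the $o(\cdot)$ term does not depend on $Q$, with the following property. For each $G\in\cG(Q)$, some pair in the collection satisfies $G_0\subset G\subset G_0\cup\Gamma$ and
\begin{equation}\label{eq:container}
\sum_{y}d_\Gamma(y)D_G(y)\le\frac{(1+\e)^3}{1-\e}\,n^2.
\end{equation}
\end{prop}

Before proving the proposition, we deduce the bound on the number of $B_m$-free graphs.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
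Take a $B_m$-free graph on $[n]$, and let $Q$ be its set of saturated pairs. Delete the edges that belong to $Q$. Then, as long as some vertex has positive degree less than $\sqrt n/\theta$, delete all edges at that vertex. By Lemma~\ref{lem:saturated}, what remains belongs to $\cG(Q)$. Both $Q$ and the set of deleted edges have size $O(n^{3/2}/\theta)$, so they can be chosen in $2^{O(n^{3/2}\log n/\theta)}=2^{o(n^{3/2})}$ ways.

We may therefore fix $Q$ and a pair $(G_0,\Gamma)$ from Proposition~\ref{prop:containers}, and count the graphs in $\cG(Q)$ that satisfy the conclusion of the proposition with this pair. Let $\cG$ be the family of these graphs. Assume that it is non-empty, and choose $G\in\cG$ uniformly at random. For $xy\in\Gamma$, let $p_{xy}$ be the probability that $xy\in G$. Since $G\cap\Gamma$ determines $G$, the subadditivity of entropy gives
\begin{equation}\label{eq:entropy}
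\log|\cG|\le\sum_{xy\in\Gamma}h(p_{xy})\le\gamma\sum_{xy\in\Gamma}\sqrt{p_{xy}}.
\end{equation}

Let $u(x,y)$ be the expectation of the random variable that equals $1/w_G(x,y)$ if $xy\in G$ and $0$ otherwise. If $p_{xy}>0$, then Jensen's inequality gives
\[
\sqrt{u(x,y)}\ge\sqrt{p_{xy}}\cdot\E\big[w_G(x,y)^{-1/2}\bigm|xy\in G\big].
\]
Together with \eqref{eq:convex}, this shows that $\sqrt{u(x,y)}+\sqrt{u(y,x)}\ge2\sqrt{p_{xy}/\kappa}$ for every $xy\in\Gamma$. We also have $\sum_{x\in N_\Gamma(y)}u(x,y)\le\E D_G(y)$. Two applications of the Cauchy--Schwarz inequality now yield
\[
\frac2{\sqrt\kappa}\sum_{xy\in\Gamma}\sqrt{p_{xy}}
\le\sum_y\sum_{x\in N_\Gamma(y)}\sqrt{u(x,y)}
\le\sum_y\sqrt{d_\Gamma(y)\,\E D_G(y)}
\le\Big(n\,\E\sum_yd_\Gamma(y)D_G(y)\Big)^{1/2}.
\]
By \eqref{eq:container} and \eqref{eq:entropy}, we obtain
\[
\log|\cG|\le\frac{\gamma\sqrt\kappa}{2}\Big(\frac{(1+\e)^3}{1-\e}\Big)^{1/2}n^{3/2}.
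\]
As $\e$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:containers}]
Fix $G\in\cG(Q)$, and let $V$ be its set of non-isolated vertices. We shall record a small amount of information about $G$ and construct $(G_0,\Gamma)$ from that information and $Q$ alone.

Since all weights are at most $m$, we have $D_G(y)\ge\sqrt n/(m\theta)$ for every $y\in V$. For $R\subset[n]$, put $D_R(y)=\sum_{z\in N(y)\cap R}1/w(z,y)$. Let $R$ contain each vertex independently with probability $1/\theta$. By the inequalities of Chernoff and Markov, with positive probability $R$ meets at most $4e(G)/\theta$ edges of $G$ and satisfies
\begin{equation}\label{eq:R}
|R|\le\frac{(1+\e)n}{\theta}\qquad\text{and}\qquad D_R(y)\ge\frac{(1-\e)D_G(y)}{\theta}\quad\text{for all }y\in V.
\end{equation}
Fix such a set $R$. Record $V$, $R$ and the edges of $G$ that meet $R$. There are $2^{o(n^{3/2})}$ possible records. The record determines $N(z)$ for each $z\in R$, and hence the function $D_R$.

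Now fix $x\in V$, and define
\[
R_x=\{z\in R:z\ne x\text{ and }xz\notin Q\},\qquad
U_x=\{y\in V:|N(y)\cap(R\setminus R_x)|\le m\}.
\]
If $y\in N(x)$, then $y$ has at most $w(y,x)\le m$ neighbours in $R\setminus R_x$. Thus $N(x)\subset U_x$. Let $A_x$ be the graph on $U_x$ in which distinct vertices $y,y'$ are adjacent if $yy'\notin Q$ and they have a common $G$-neighbour in $R_x$. This graph is determined by the record. The next two claims say that $N(x)$ is almost independent in $A_x$, while sets of large weight are far from independent.

\begin{claim}\label{claim:sparse}
Every $y\in N(x)$ has at most $4m\theta$ $A_x$-neighbours in $N(x)$.
\end{claim}

\begin{claim}\label{claim:dense}
If $Z\subset U_x$ satisfies
\begin{equation}\label{eq:heavy}
\sum_{y\in Z}D_R(y)>\frac{(1+\e)^3n}{\theta},
\end{equation}
then $A_x[Z]$ has a vertex of degree at least $|Z|/\theta^5$.
\end{claim}

Assuming the claims for the moment, we run the following algorithm.

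\begin{alg}
Start with $Z=U_x$ and $S=\emptyset$. While \eqref{eq:heavy} holds, let $y$ be the smallest vertex of maximum degree in $A_x[Z]$, and do the following.
\begin{enumerate}
\item If $y\notin N(x)$, remove $y$ from $Z$.
\item If $y\in N(x)$, remove $y$ and all its $A_x$-neighbours from $Z$. Add to $S$ those of the removed vertices that lie in $N(x)$.
\end{enumerate}
Denote the final sets by $Z_x$ and $S_x$.
\end{alg}

By construction, $S_x\subset N(x)\subset S_x\cup Z_x$. By Claim~\ref{claim:dense}, each step of the second kind multiplies $|Z|$ by at most $1-\theta^{-5}$, so there are at most $\theta^5\ln n+1\le\theta^6$ such steps. By Claim~\ref{claim:sparse}, each of them adds at most $4m\theta+1\le\theta^2$ vertices to $S$. Hence $|S_x|\le\theta^8$. A selected vertex $y$ lies in $N(x)$ exactly when it lies in $S_x$. The whole run, and in particular $Z_x$, can therefore be recovered from $S_x$ and the record.

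Add the sets $S_x$, for all $x\in V$, to the record. This multiplies the number of possible records by $2^{O(n\theta^8\log n)}=2^{o(n^{3/2})}$. Put
\[
G_0=\{xy:x\in V,\ y\in S_x\},\qquad
\Gamma=\{xy:x,y\in V\text{ distinct},\ y\in Z_x,\ x\in Z_y\}.
\]
Then $G_0\subset G\subset G_0\cup\Gamma$. Using \eqref{eq:R} and the fact that each $Z_x$ violates \eqref{eq:heavy}, we get
\[
\sum_yd_\Gamma(y)D_G(y)\le\sum_{x\in V}\sum_{y\in Z_x}D_G(y)\le\frac{\theta}{1-\e}\sum_{x\in V}\sum_{y\in Z_x}D_R(y)\le\frac{(1+\e)^3}{1-\e}\,n^2,
\]
as required.
\end{proof}

We close the section by proving the two claims.

\begin{proof}[Proof of Claim~\ref{claim:sparse}]
Let $y'\in N(x)$ be an $A_x$-neighbour of $y$, and let $z\in R_x$ be a common neighbour of $y$ and $y'$. Then $xyzy'$ is a four-cycle through the edge $xy$, and its diagonals $xz$ and $yy'$ are not in $Q$. Different vertices $y'$ give different cycles, so the claim follows from \ref{G3}.
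\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dense}]
For $z\in R_x$, put
\[
n_z=|N(z)\cap Z|\qquad\text{and}\qquad W_z=\sum_{y\in N(z)\cap Z}\frac1{w(z,y)},
\]
and let $W=\sum_{z\in R_x}W_z$. By \eqref{eq:R}, every $y\in V$ has $D_R(y)\ge(1-\e)\sqrt n/(m\theta^2)$, which tends to infinity. The definition of $U_x$ then gives
\[
W\ge\sum_{y\in Z}(D_R(y)-m)\ge\frac1{1+\e}\sum_{y\in Z}D_R(y).
\]
From \eqref{eq:heavy}, \eqref{eq:R} and $\e\le1/3$, we deduce that
\begin{equation}\label{eq:W}
W\ge(1+\e)|R|\qquad\text{and}\qquad W\ge\frac{|Z|\sqrt n}{2m\theta^2}.
\end{equation}

Let $P_z$ be the number of ordered pairs of distinct vertices $y,y'\in N(z)\cap Z$ with $yy'\notin Q$. Each $y$ has at least $n_z-w(z,y)$ partners $y'$, and $w(z,y)\ge1$. Therefore
\[
P_z\ge\sum_{y\in N(z)\cap Z}\frac{n_z-w(z,y)}{w(z,y)}=n_z(W_z-1).
\]
If $W_z\ge1$, then $n_z\ge W_z$ implies $P_z\ge W_z(W_z-1)$. This inequality is trivial if $W_z<1$. Summing over $z$ and using the first part of \eqref{eq:W}, we find
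\[
\sum_{z\in R_x}P_z\ge\frac{W^2}{|R|}-W\ge\frac{\e W^2}{2|R|}.
\]
Every pair counted on the left is an edge of $A_x[Z]$, and by \ref{G2} each ordered pair is counted fewer than $\theta$ times. Since $|R|\le2n/\theta$, the second part of \eqref{eq:W} shows that the degree sum of $A_x[Z]$ is at least
\[
\frac{\e W^2}{2\theta|R|}\ge\frac{\e|Z|^2}{16m^2\theta^4}\ge\frac{|Z|^2}{\theta^5}.\qedhere
\]
\end{proof}

\section{Larger exponents}\label{sec:dense}
In this section we prove Theorem~\ref{thm:dense}. Fix $s\ge2$ and write $\alpha=2-1/s$. We no longer know the leading constant of the relevant Tur\'an numbers, so we shall compare the Tur\'an numbers of several graphs with one another.

\begin{defi}
Let $T(m)$ be the rooted tree in which every non-leaf has $m$ children and every path from the root to a leaf has $s$ nodes. It has $M(m)=1+m+\dots+m^{s-1}$ nodes. The bipartite graph $H(m,t)$ has the nodes of $T(m)$ as one vertex class. The other class $Y$ consists of
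\begin{itemize}
\item a vertex $x$ adjacent to all nodes, and
\item for each leaf $u$, a set $Y_u$ of $t$ new vertices, each adjacent to the $s$ nodes on the path from the root to $u$.
\end{itemize}
\end{defi}

The graph $H(m,t)$ is connected, and its root is adjacent to all of $Y$. It contains $H(1,t)=K_{s,t+1}$. For $s=2$ we have $H(m,1)=B_m$.

We need three facts about these graphs. The first is a lower bound of Alon, R\'onyai and Szab\'o, which comes from quotients of projective norm graphs.

\begin{thm}[Alon--R\'onyai--Szab\'o \cite{ARS}]\label{thm:ARS}
There is a constant $c_s>0$, depending only on $s$, such that for each $t\ge(s-1)!$ and all sufficiently large $n$ we have $\ex(n,K_{s,t+1})\ge c_s\,t^{1/s}n^{\alpha}$.
\end{thm}

The second is an upper bound. Its order of magnitude follows from a theorem of F\"uredi \cite{Furedi} (see also \cite{AKS}), whose approach we follow. What matters here is that the constant involves $t+M(m)$, which can be much smaller than the number of vertices of $H(m,t)$. We gain this by avoiding saturated vertices during the embedding.

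\begin{prop}\label{prop:upper}
For all $m,t\ge1$ and all sufficiently large $n$, we have
\[
\ex(n,H(m,t))\le(t+M(m))^{1/s}n^\alpha.
\]
\end{prop}

The third says that bounded partial blow-ups multiply $t$ by little more than $r$, provided that $t$ is much larger than $M(m)$.

\begin{prop}\label{prop:closure}
Let $M=M(m)$. Every $r$-bounded partial blow-up of an $H(m,t)$-free graph is $H(rM,\,r(t+M+1))$-free.
\end{prop}

We deduce the theorem first and prove the propositions afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\eta>0$ be small in terms of $\e$ and $s$. By Lemma~\ref{lem:matrices}, there are $r\ge2$ and $\sigma$ with
\begin{equation}\label{eq:mu}
\log\mu(\sigma,r)\ge(\gamma_s-\eta)\,r^{1/s}\sigma^\alpha.
\end{equation}
Choose $J\ge1$ with $(1+\eta)^J>3/c_s$. Define $m_0=1$, $M_j=M(m_j)$ and $m_{j+1}=rM_j$, and note that the sequence $M_j$ is increasing. Then set
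\[
t_0=\max\{(s-1)!,\,J(M_J+1)\}\qquad\text{and}\qquad t_{j+1}=r(t_j+M_j+1).
\]
We have $t_J/r^J=t_0+\sum_{j<J}(M_j+1)/r^j\le2t_0$, and so $t_J+M_J\le3r^Jt_0$.

For $0\le j\le J$, let
\[
H_j=H(m_j,t_j)\qquad\text{and}\qquad a_j=\limsup_{n\to\infty}\frac{\ex(n,H_j)}{n^\alpha}.
\]
Each $H_j$ contains $H_0=K_{s,t_0+1}$. By Theorem~\ref{thm:ARS} and Proposition~\ref{prop:upper}, we have $\ex(n,H_j)=\Theta(n^\alpha)$ for every $j$, and
\[
\frac{a_J}{a_0}\le\frac{(3r^Jt_0)^{1/s}}{c_s\,t_0^{1/s}}<\big((1+\eta)r^{1/s}\big)^J.
\]
Hence there is some $j<J$ with
\begin{equation}\label{eq:pigeon}
a_{j+1}\le(1+\eta)\,r^{1/s}a_j.
\end{equation}
We claim that $H=H_{j+1}$ has the required property.

For infinitely many $N$ there is an $H_j$-free graph with $N$ vertices and at least $(1-\eta)a_jN^\alpha$ edges. By Proposition~\ref{prop:closure}, all its $r$-bounded partial $\sigma$-blow-ups are $H$-free. Writing $n=\sigma N$ and using \eqref{eq:mu} and \eqref{eq:pigeon}, we obtain
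\[
\log F(n,H)\ge(1-\eta)(\gamma_s-\eta)\,r^{1/s}a_jn^\alpha\ge\frac{(1-\eta)(\gamma_s-\eta)}{1+\eta}\,a_{j+1}n^\alpha.
\]
On the other hand, $\ex(n,H)\le(1+\eta)a_{j+1}n^\alpha$ for all large $n$. The theorem follows if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $H=H(m,t)$, $M=M(m)$, $k=t+M$ and $v=|V(H)|$, and put $K=2^vv+v+1$. Suppose that $G$ is an $H$-free graph with $n$ vertices and more than $k^{1/s}n^\alpha$ edges. Call a set of $s$ vertices \emph{rich} if it has at least $k$ common neighbours.

\begin{claim}\label{claim:rich}
There are a vertex $x$ and a non-empty family $\cR$ of rich subsets of $N(x)$ with the following property. If a set $P$ with $|P|<s$ is contained in a member of $\cR$, then there are at least $K$ vertices $b\notin P$ such that $P\cup\{b\}$ is contained in a member of $\cR$.
\end{claim}

\begin{proof}
The average degree of $G$ exceeds $2k^{1/s}n^{1-1/s}$. By convexity, the number of pairs $(x,S)$ with $S\subset N(x)$ and $|S|=s$ is at least $(2^s-o(1))k\binom ns\ge3k\binom ns$. The sets $S$ that are not rich account for at most $k\binom ns$ of these pairs. The vertices $x$ of degree at most $3sK$ account for only $O(n)$ of them. So there is a vertex $x$ of degree $d>3sK$ for which at least half of the $s$-subsets of $N(x)$ are rich.

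Start with the family of these rich sets. Whenever an $(s-1)$-set lies in at least one but fewer than $K$ members of the family, delete those members. In total we delete at most $K\binom d{s-1}<\frac12\binom ds$ sets, so a non-empty family $\cR$ remains. If $|P|<s$ and $P\subset S\in\cR$, take an $(s-1)$-set $P'$ with $P\subset P'\subset S$. It extends to a member of $\cR$ in at least $K$ ways, which gives the required vertices $b$.
\end{proof}

Given a set $U$ of at most $v$ vertices, call a vertex \emph{saturated} for $U$ if it has at least $M$ neighbours in $U$. Since $H\subset K_{M,v}$, any $M$ vertices of $G$ have fewer than $v$ common neighbours. Hence at most $2^vv$ vertices are saturated for $U$.

We now embed $H$, sending its vertex $x$ to the vertex $x$ of Claim~\ref{claim:rich}. First we map the non-leaves of $T(m)$, from the root downwards, to distinct vertices of $N(x)$. We do this so that the image of each path starting at the root is contained in a member of $\cR$. This is possible by the claim, as $K>v$.

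Next we treat the leaves one at a time. Let $u$ be the current leaf, let $P$ be the image of its $s-1$ ancestors, and let $U$ be the set of all vertices of $G$ used so far. By the choice of $K$, there is a vertex $b\notin U$ that is not saturated for $U$ and satisfies $P\cup\{b\}\in\cR$. Map $u$ to $b$. The set $P\cup\{b\}$ has at least $t+M$ common neighbours. All of them are adjacent to $b$, so fewer than $M$ of them lie in $U$. We can therefore map $Y_u$ to $t$ unused common neighbours. After the last leaf we have a copy of $H$ in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Let $G$ be an $r$-bounded partial blow-up of $G_0$, and suppose that $G$ contains a copy of $H(rM,r(t+M+1))$. Denote the parts of this copy by $T'$, $x$, $Y_u$ and $Y$, as in the definition. All nodes of $T'$ are adjacent to $x$, and all vertices of $Y$ are adjacent to the root. So every fibre contains at most $r$ nodes of $T'$ and at most $r$ vertices of $Y$.

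We first choose a copy $T$ of $T(m)$ in $T'$, with the same root, whose nodes lie in distinct fibres. This can be done from the root downwards. Indeed, at each step the fibres already used contain at most $r(M-1)$ nodes, while each non-leaf of $T'$ has $rM$ children. The vertex $x$ is adjacent to all nodes, so it lies in none of their fibres.

For each leaf $u$ of $T$, let $Y_u'$ be obtained from $Y_u$ by discarding the vertices in the $M+1$ fibres that meet $V(T)\cup\{x\}$. Then $|Y'_u|\ge rt$. For any $i$ leaves, the union of their sets $Y'_u$ has at least $irt$ vertices, and so it meets at least $it$ fibres. By Hall's theorem we can select $t$ vertices from each $Y'_u$ so that all selected vertices lie in distinct fibres. Together with $V(T)$ and $x$, they form a copy of $H(m,t)$ that meets every fibre at most once. Its projection is a copy of $H(m,t)$ in $G_0$.
\end{proof}

\section{The remaining cases}
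The conjecture \eqref{eq:erdos} holds for $B_1$ by \cite{Y1} and fails for $B_m$ with $m\ge3$, but our bounds do not decide it for $B_2$. Nor do they determine the leading constant of $\log F(n,B_m)$ for a fixed $m\ge2$. For $m=3$ they show that $\log F(n,B_3)/\ex(n,B_3)$ lies between $1.09$ and $1.63$ for all large $n$.

The graph in Theorem~\ref{thm:dense} is selected from an explicit finite list by the pigeonhole principle. As with the result for $C_6$ in \cite{MS}, the inequality is obtained only for infinitely many $n$. The reason is that we do not know whether $\ex(n,H(m,t))/n^{2-1/s}$ converges.

Finally, our constructions exceed the trivial lower bound only by a constant factor in the exponent. They leave open the weaker conjecture that $F(n,H)=2^{O(\ex(n,H))}$ for every graph $H$ containing a cycle.

\appendix
\section{Proof of Lemma~\ref{lem:matrices}}\label{sec:app}
Let $p\le1/2$ attain the maximum in the definition of $\gamma_s$. Choose $0<q<p$ with $h(q)/p^{1/s}>\gamma_s-\e$, and put $\sigma=\lceil r/p\rceil$. In what follows, $r$ tends to infinity.

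Consider a random $\sigma\times\sigma$ matrix whose entries are independent and equal to one with probability $q$. We have $r\ge p(\sigma-1)$ and $q<p$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ all row and column sums are at most $r$ and the number of ones is within $\sigma^{3/2}$ of $q\sigma^2$. Each individual matrix with these properties has probability $2^{-(h(q)+o(1))\sigma^2}$. Therefore
\[
\log\mu(\sigma,r)\ge(h(q)-o(1))\,\sigma^{1/s}\sigma^{2-1/s}\ge\Big(\frac{h(q)}{p^{1/s}}-o(1)\Big)r^{1/s}\sigma^{2-1/s},
\]
which proves the lemma for large $r$.\qed

\end{document}
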